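\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The radial Zakharov system below the ground state]{An elementary proof of the dichotomy below the ground state for the 3D radial Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Nakanishi and Wang proved that radial solutions of the three-dimensional Zakharov system below the ground state either scatter or become unbounded in the energy space. We give a short proof of the full theorem by integration by parts in physical space. Beyond the local theory and the sharp Gagliardo--Nirenberg inequality, it uses only textbook facts. It needs no concentration-compactness, Strichartz estimates, frequency decomposition, bilinear normal forms or small-data scattering theory.
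\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha>0$ and let $D=\sqrt{-\Delta}$. We study the Zakharov system on $\R^3$,
\begin{equation}\label{Z}
(i\p_t-\Delta)u=nu,\qquad (i\p_t+\alpha D)N=\alpha D|u|^2,\qquad n=\re N,
\end{equation}
in the energy space $\cH=H^1\times L^2$. Write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $\ip{f,g}=\int f\bar g\,dx$, and
\begin{gather*}
M(u)=\tfrac12\|u\|_2^2,\qquad E_S(u)=\tfrac12\|\na u\|_2^2-\tfrac14\|u\|_4^4,\qquad K(u)=\|\na u\|_2^2-\tfrac34\|u\|_4^4,\\
E_Z(u,N)=\tfrac12\|\na u\|_2^2+\tfrac14\|N\|_2^2-\tfrac12\int n|u|^2dx=E_S(u)+\tfrac14\big\|N-|u|^2\big\|_2^2 .
\end{gather*}
Let $Q\in H^1$ be the positive radial solution of $-\Delta Q+Q=Q^3$.

\begin{thm}[Guo--Nakanishi--Wang \cite{GNW}]\label{main}
Let $(u_0,N_0)\in\cH$ be radial, with
\[E_Z(u_0,N_0)M(u_0)<E_S(Q)M(Q).\]
Let $(u,N)$ be the unique solution of \eqref{Z} with these data, on its maximal interval $(T_*,T^*)$.
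\begin{itemize}
\item[(a)] If $K(u_0)\ge0$, the solution is global, and there are $(u_\pm,N_\pm)\in\cH$ such that
\[\|u(t)-e^{-it\Delta}u_\pm\|_{H^1}+\|N(t)-e^{i\alpha tD}N_\pm\|_2\to0\qquad(t\to\pm\infty).\]
\item[(b)] If $K(u_0)<0$, then $\|(u,N)(t)\|_\cH$ is unbounded both on $(T_*,0)$ and on $(0,T^*)$.
\end{itemize}
\end{thm}

\subsection*{Previous results}
Theorem \ref{main} is the analogue of a theorem of Holmer and Roudenko \cite{HR} for the cubic Schr\"odinger equation. Part (b) for negative energy is due to Merle \cite{Me}. In that case Liu \cite{L} recently proved blow-up in finite time, a question we do not address.

The proof in \cite{GNW} follows the Kenig--Merle scheme \cite{KM}. It starts from the small-data theory of \cite{GN1}, which rests on normal forms and improved radial Strichartz estimates. It then needs refined multilinear estimates in Besov spaces, profile decompositions, a stability theorem, wave operators and a nonlocal virial identity. Guo and Nakanishi \cite{GN3} recently found local virial identities and classified solutions slightly above the threshold. For scattering they again use normal forms and the Kenig--Merle scheme. For the four-dimensional radial problem \cite{GN2} they used the Dodson--Murphy method \cite{DM} instead of that scheme, but still needed normal forms, as well as a new Strichartz estimate with a wave potential.

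\subsection*{What is new}
The new contribution is the proof, which has no perturbative part. It has two stages.

First, monotonicity formulas give \emph{finite} space-time integrals over all of $\R$, and not only decay of time averages (Proposition \ref{prop}). The reason is that, with a log-convex Morawetz weight, all localization errors can be absorbed at each fixed time.

Second, scattering follows from these integrals by differentiating three scalar quantities (Section \ref{sec:scat}). The slow decay of $n$ is handled by the gauge factor $e^{i\phi/\alpha}$, where $\phi=D^{-1}\im N$. The loss of a derivative in $nu$ is handled by the Yosida approximation of the operator $-\Delta-n(t)$. These two classical devices replace the normal forms.

Several ingredients are borrowed. Local momentum identities for \eqref{Z} go back to \cite{Me}; see also \cite{GN3} and, in one dimension, \cite{Ma}. Ours is a localization of the virial identity of \cite{GNW}. Applying the Gagliardo--Nirenberg inequality to a truncated solution follows \cite{DM}, and the use of radial decay for the errors follows \cite{OT}. The one-dimensional interaction identity is of the type found in \cite{CGT,PV}.

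\subsection*{Results used}
We quote two results, both also used in \cite{GNW}.

\smallskip\noindent
\textbf{(F1) Local theory} (\cite{BC,GTV}; see \cite{MN} for uniqueness in this class). Data in $\cH$ have a unique maximal solution in $C((T_*,T^*);\cH)$. It conserves $M$, $E_Z$ and radial symmetry, and its norm is unbounded near any finite endpoint. On compact subintervals it depends continuously on the data. If the data lie in $H^\infty=\bigcap_kH^k$, so does the solution, and we call it \emph{smooth}.

\smallskip\noindent
\textbf{(F2) Sharp Gagliardo--Nirenberg inequality} (\cite{W,Kw}). Let $\kappa=\|Q\|_2^2$. Then $\|\na Q\|_2^2=3\kappa$, $\|Q\|_4^4=4\kappa$, and
\[\|f\|_4^4\le(2\kappa)^{-1}\|f\|_2\big(\tfrac43\|\na f\|_2^2\big)^{3/2}\qquad(f\in H^1).\]

By (F1), on compact intervals every radial solution is a uniform limit in $\cH$ of smooth radial solutions. The symmetry $(u,N)(t)\mapsto(\bar u,\bar N)(-t)$ reduces the theorem to positive times.

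\section{The threshold}

By (F2), $E_S(Q)M(Q)=\kappa^2/4$. For $(f,g)\in\cH$ put
\[
y(f,g)=\frac{\|f\|_2^2\|g\|_2^2}{4\kappa^2},\qquad
\sigma(f,g)=\frac{E_Z(f,g)M(f)}{E_S(Q)M(Q)}=\frac{2E_Z(f,g)\|f\|_2^2}{\kappa^2}.
\]
Cauchy--Schwarz and (F2) give $\int|g||f|^2dx\le y^{1/4}(\frac43\|\na f\|_2^2)^{3/4}(\|g\|_2^2)^{1/4}$. Using $a^{3/4}b^{1/4}\le\frac34a+\frac14b$ in two ways, we get
\begin{align}
\int|g||f|^2dx&\le y^{1/4}\big(\|\na f\|_2^2+\tfrac14\|g\|_2^2\big),\label{GN1}\\
\int|g||f|^2dx&\le\|\na f\|_2^2+\tfrac y4\|g\|_2^2.\label{GN2}
\end{align}

\begin{lem}\label{var}
In case \textup{(a)} the solution is global and bounded in $\cH$, and $y(u,N)^{1/4}\le\theta$ for a constant $\theta<1$. In case \textup{(b)}, $4E_Z-\frac12\|N(t)\|_2^2\le-c$ for a constant $c>0$.
\end{lem}

\begin{proof}
By \eqref{GN2}, $2E_Z(f,g)\ge(\frac12-\frac y4)\|g\|_2^2$. Hence $\sigma\ge2y-y^2$, that is,
\[(1-y)^2\ge1-\sigma .\]
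So $y-1$ is nonzero and keeps its sign along any path in $\{\sigma<1\}$. This applies to the solution. It also applies to the segment from $(u_0,N_0)$ to $(u_0,|u_0|^2)$, along which $E_Z$ does not increase.

Let $y_0=y(u_0,|u_0|^2)$. If $K(u_0)\ge0$, then $E_S(u_0)\ge\frac18\|u_0\|_4^4$, so $y_0\le\sigma(u_0,|u_0|^2)<1$. Conversely, if $y_0<1$, then \eqref{GN1} with $(f,g)=(u_0,|u_0|^2)$ gives $K(u_0)\ge0$. Thus $y(u,N)<1$ at all times in case (a), and $y(u,N)>1$ at all times in case (b).

In case (a) we may take $\theta^4=1-\sqrt{1-\sigma}$. Then \eqref{GN1} gives $2E_Z\ge(1-\theta)\|\na u\|_2^2+\frac14\|N\|_2^2$, so the solution is bounded, hence global. In case (b),
\[4E_Z-\tfrac12\|N\|_2^2=2\kappa^2\|u_0\|_2^{-2}(\sigma-y)\le-2\kappa^2\|u_0\|_2^{-2}(1-\sigma).\qedhere\]
\end{proof}

\section{The momentum identity and part (b)}

Put $\phi=D^{-1}\im N\in\dot H^1\subset L^6$. The second equation of \eqref{Z} becomes
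\begin{equation}\label{wave}
n_t=\alpha\Delta\phi,\qquad\phi_t=\alpha(n-|u|^2).
\end{equation}
With $r=|x|$, define functions on the half-line by
\[w=ru,\qquad m=rn,\qquad q=(r\phi)_r,\qquad\rho=|w|^2,\qquad j=\im(w\bar w_r).\]
An integral without $dx$ means $\int f=4\pi\int_0^\infty f\,dr$, and $\|f\|^2=\int|f|^2$. For radial $f$,
\begin{equation}\label{rf}
|(rf)_r|^2=r^2|f_r|^2+(r|f|^2)_r ,
\end{equation}
so $\|(rf)_r\|=\|\na f\|_2$. Thus $\|w\|=\|u\|_2$, $\|w_r\|=\|\na u\|_2$ and $\|m\|^2+\|q\|^2=\|N\|_2^2$. For functions on the half-line with $f(0)=0$ we freely use
\begin{equation}\label{elem}
|f(r)|\le r^{1/2}\|f_r\|,\qquad|f(r)|^2\le\|f\|\|f_r\|,\qquad\|f/r\|\le2\|f_r\|\quad\text{(Hardy)}.
\end{equation}

Consider a smooth radial solution. The equations read
\[iw_t=w_{rr}+nw,\qquad m_t=\alpha q_r,\qquad q_t=\alpha(m-\rho/r)_r .\]
Direct differentiation gives
\begin{gather}
\rho_t=-2j_r,\qquad j_t=-\big(2|w_r|^2-\tfrac12\rho_{rr}\big)_r+n_r\rho,\label{laws}\\
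(-mq/\alpha)_t=-\tfrac12(m^2+q^2)_r+n\rho_r-n\rho/r.\notag
\end{gather}
In the sum of the two momentum laws, $n_r\rho$ and $n\rho_r$ combine to $(n\rho)_r$.

We use the weights
\[\chi_R(r)=(1+r/R)^{-3/5}\quad(R\ge1),\qquad\omega(r)=r^{-1/2}(1+r)^{-7/10}\sim\min(r^{-1/2},r^{-6/5}).\]
Let $\chi$ be $\chi_R$ or $\sqrt\omega$. Both are decreasing and log-convex. The function $h(r)=\int_0^r\chi(s)^2ds$ is bounded, and $\chi^2\le h/r$. Set
\[V_\chi=\int h\,(j-mq/\alpha),\qquad A_\chi=2\|(\chi w)_r\|^2+\tfrac12\|\chi m\|^2+\tfrac12\|\chi q\|^2.\]
Then $|V_\chi|\lec(\sup h)\|(u,N)\|_\cH^2$, and integration by parts gives
\begin{align}
V_\chi'&=\int\Big[\chi^2\big(2|w_r|^2+\tfrac12m^2+\tfrac12q^2\big)+\chi\chi'\rho_r-(\chi^2+h/r)n\rho\Big]\label{V1}\\
&=A_\chi+\int(\chi\chi''-\chi'^2)\rho-\int(\chi^2+h/r)n\rho.\label{V2}
\end{align}
The second line uses $|(\chi w)_r|^2=\chi^2|w_r|^2+\chi\chi'\rho_r+\chi'^2\rho$. There are no boundary terms at $r=0$, because there $\rho=O(r^2)$, $\rho_r=O(r)$ and $h^{(k)}=O(r^{1/2-k})$. The middle term of \eqref{V2} is nonnegative by log-convexity.

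One inequality controls all cubic errors. For any function $b\ge0$, by \eqref{elem},
\begin{equation}\label{err}
\int b\,r^{1/2}\chi^2|n|\rho=\int|\chi m|\,\frac{|\chi w|}{r^{1/2}}\,|bw|\le\|\chi m\|\,\|(\chi w)_r\|\,\|bw\|\le A_\chi\|bw\|.
\end{equation}
This also holds with $\chi\equiv1$.

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
Take $\chi=\chi_R$. Then $\chi\le1$, $|\chi\chi'|\le1/R$, and
\[0\le2-\chi^2-h/r\le2(1-\chi^2)\lec(r/R)^{1/2}.\]
Also $\int(2|w_r|^2+\frac12m^2+\frac12q^2-2n\rho)=4E_Z-\frac12\|N\|_2^2$. So \eqref{V1}, and \eqref{err} with both weights equal to $1$, give
\[V_\chi'\le4E_Z-\tfrac12\|N\|_2^2+CR^{-1/2}(1+\|N\|_2)\|u\|_2\|\na u\|_2 .\]
Integrated in time, this extends to all radial solutions by approximation.

Suppose the solution is bounded on $(0,T^*)$. Then $T^*=\infty$, and for large $R$ Lemma \ref{var} gives $V_\chi(t)\le V_\chi(0)-ct/2$ for all $t>0$. This contradicts the boundedness of $V_\chi$.
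\end{proof}

\section{Global space-time bounds}

From now on we are in case (a). Implicit constants depend only on $\alpha$ and on upper bounds for $(1-\theta)^{-1}$ and $\sup_t\|(u,N)\|_\cH$. Write $\|f\|_\omega^2=\int\omega(|x|)|f|^2dx$, and
\[\Gamma(t)=\|\na u\|_\omega^2+\|n\|_\omega^2+\|\na\phi\|_\omega^2+\|ru\|_\infty^6+\|u\|_4^4 .\]
For $z=e^{-it\Delta}f$, define $\Gamma_z$ in the same way with $(u,n,\phi)$ replaced by $(z,0,0)$.

\begin{prop}\label{prop}
We have $\int_\R\Gamma\,dt\lec1$. Also $\int_\R\Gamma_z\,dt\lec1$ if $f$ is radial and $\|f\|_{H^1}\le1$.
\end{prop}

\begin{proof}
Case (a) is the open condition $\sigma<1$, $y<1$, and the bounds of Lemma \ref{var} are locally uniform in the data. By approximation and Fatou's lemma, we may assume that the solution is smooth.

\emph{Step 1: the Morawetz estimate.} Take $\chi=\chi_R$ and write $\chi^2+h/r=2\chi^3+\gamma$. Then
\[0\le\gamma\lec(r/R)^{1/2}\chi^2 .\]
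Indeed, $\gamma\le2(1-\chi^3)\lec r/R$ for $r\le R$, and $\gamma\le2h/r\le10R/r$ for $r\ge R$. So \eqref{err} gives $\int\gamma|n|\rho\lec R^{-1/2}A_\chi$. Since $y(\chi u,\chi n)\le y(u,N)\le\theta^4$, inequality \eqref{GN1} gives
\[2\int\chi^3|n|\rho=2\int|\chi n||\chi u|^2dx\le\theta A_\chi .\]
Hence \eqref{V2} yields $V_\chi'\ge(1-\theta-CR^{-1/2})A_\chi$. Fix $R\lec1$ with $CR^{-1/2}\le(1-\theta)/2$. As $V_\chi$ is bounded, $\int_\R A_{\chi_R}dt\lec1$.

\emph{Step 2: a gain at the origin.} Now take $\chi=\sqrt\omega$. Then
\[\omega+h/r\lec r^{-1/2}(1+r)^{-1/2}\lec(1+1/r)\,r^{1/2}\chi_R^2 .\]
By Hardy's inequality, $\|(1+1/r)w\|\lec1$. So \eqref{V2}, and \eqref{err} for $\chi_R$, give $V_\chi'\ge A_\chi-CA_{\chi_R}$. Hence $\int_\R A_\chi dt\lec1$.

Since $|\chi'|\le\chi/r$, Hardy's inequality also gives $\|\chi w_r\|\le3\|(\chi w)_r\|$. Since $\omega$ decreases, \eqref{rf} gives $\|\na f\|_\omega\le\|\chi(rf)_r\|$ for $f=u,\phi$. This bounds the integrals of the first three terms of $\Gamma$.

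\emph{Step 3: the interaction estimate.} Let $a(t,r)=\int_0^r\rho(t,s)\,ds$ and $I=\int aj$. By \eqref{elem}, $\rho\lec1$. Thus $a\lec\min(1,r)$ and $|I|\lec1$. We have $a_r=\rho$, $a_t=-2j$ and $\rho|w_r|^2=j^2+\frac14\rho_r^2$. So \eqref{laws} gives
\[I'=\int\Big[-2j^2+\rho\big(2|w_r|^2-\tfrac12\rho_{rr}\big)-n(a\rho)_r\Big]=\|\rho_r\|^2-\int n(\rho^2+a\rho_r).\]
Next, $\sup\rho^{3/2}\lec\int\rho^{1/2}|\rho_r|\le\|w\|\|\rho_r\|$. Together with Hardy's inequality, this shows
\begin{equation}\label{rho}
\|ru\|_\infty^6=\sup\rho^3\lec\|\rho_r\|^2,\qquad\|u\|_4^4=\|\rho/r\|^2\lec\|\rho_r\|^2 .
\end{equation}
In particular $\|\rho^2\|\le\|w\|\sup\rho^{3/2}\lec\|\rho_r\|$ and $\|\rho^2/r\|\lec\|\rho/r\|\lec\|\rho_r\|$. Therefore
\[\Big|\int n(\rho^2+a\rho_r)\Big|\le\Big\|\frac m{1+r}\Big\|\,\Big\|\Big(1+\frac1r\Big)(\rho^2+a\rho_r)\Big\|\lec\|n\|_\omega\|\rho_r\| .\]
So $I'\ge\frac12\|\rho_r\|^2-C\|n\|_\omega^2$, and Step 2 gives $\int_\R\|\rho_r\|^2dt\lec1$. By \eqref{rho}, $\int_\R\Gamma\,dt\lec1$.

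For $w=rz$, identities \eqref{laws}--\eqref{V2} hold with $n=m=q=0$, and the same proof applies.
\end{proof}

We will use the term $\|ru\|_\infty^6$ through a pointwise bound. If $f$ is radial and $\|f\|_{H^1}\lec1$, then
\begin{equation}\label{pt}
|f|\lec\eta^{-1/5}\omega+\eta\|rf\|_\infty^6\qquad(0<\eta\le1).
\end{equation}
For $r\le1$ this follows from $|f|\le r^{-1/2}\|\na f\|_2$. For $r\ge1$ it follows from Young's inequality $b/r\le\eta^{-1/5}r^{-6/5}+\eta b^6$. In particular,
\begin{equation}\label{ptu}
|u(t,x)|\lec\omega(|x|)+\beta(t),\qquad\text{where }\ \beta(t):=\|ru(t)\|_\infty^6\le\Gamma(t).
\end{equation}

Finally, $u$ is bounded in $H^1$ and, by the equation, $u_t$ is bounded in $H^{-1}$. By interpolation, $t\mapsto u(t)\in L^4$ is uniformly continuous. Since $\int_\R\|u\|_4^4dt<\infty$, it follows that $\|u(t)\|_4\to0$. By conservation of mass,
\begin{equation}\label{decay}
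\|u(t)\|_3+\|u(t)\|_4\to0\qquad(t\to\infty).
\end{equation}

\section{Scattering}\label{sec:scat}

We compute the identities \eqref{id1}, \eqref{id2} and \eqref{id3} below for smooth solutions. After integration over a compact time interval $J$, both sides of each are continuous in $(u,N)\in C(J;\cH)$. So the integrated identities hold for our solution, and we estimate their right sides for that solution.

\subsection{The wave component}
Let $g$ be a radial Schwartz function with $\|g\|_2\le1$. Put $Y=e^{i\alpha tD}g$ and $\psi=D^{-1}\im Y$. The pair $(0,Y)$ solves \eqref{Z} and is in case (a) with $\theta=0$. So $\int_\R\|\na\psi\|_\omega^2dt\lec1$ by Proposition \ref{prop}. By \eqref{Z},
\begin{equation}\label{id1}
\frac d{dt}\re\ip{N,Y}=-\alpha\int\na|u|^2\cdot\na\psi\,dx .
\end{equation}
By \eqref{ptu}, the right side is $O(\Gamma^{1/2}\|\na\psi\|_\omega+\Gamma)$. Integrating over $[s,t]$ and taking the supremum over $g$, we obtain
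\[\|e^{-i\alpha tD}N(t)-e^{-i\alpha sD}N(s)\|_2\lec\Big(\int_s^t\Gamma\,d\tau\Big)^{1/2}.\]
Hence $e^{-i\alpha tD}N(t)$ converges in $L^2$ to some $N_+$.

\subsection{The Schr\"odinger component in $L^2$}
Let $f$ be a radial Schwartz function with $\|f\|_{H^1}\le1$, and let $z=e^{-it\Delta}f$. Then
\[(u\bar z)_t=-i\na\cdot(\bar z\na u-u\na\bar z)-inu\bar z .\]
By \eqref{wave}, multiplying by $e^{i\phi/\alpha}$ replaces $n$ by $|u|^2$ in the last term. Thus
\begin{equation}\label{id2}
\frac d{dt}\ip{e^{i\phi/\alpha}u,z}=-\int e^{i\phi/\alpha}\Big[i|u|^2u\bar z+\frac1\alpha\na\phi\cdot(\bar z\na u-u\na\bar z)\Big]dx .
\end{equation}
H\"older's inequality, \eqref{ptu}, and \eqref{pt} applied to $z$ give, respectively,
\begin{gather*}
\int|u|^3|z|\,dx\le\Gamma^{3/4}\Gamma_z^{1/4},\qquad
\int|u||\na\phi||\na z|\,dx\lec\Gamma^{1/2}\Gamma_z^{1/2}+\Gamma,\\
\int|z||\na\phi||\na u|\,dx\lec\eta^{-1/5}\Gamma+\eta\Gamma_z .
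\end{gather*}
All three are $O(\eta^{-1}\Gamma+\eta\Gamma_z)$. Moreover $\|(e^{i\phi/\alpha}-1)u\|_2\lec\|\phi\|_6\|u\|_3\lec\|u\|_3$. Integrating over $[s,t]$ and taking the supremum over $f$, we obtain
\[\|e^{it\Delta}u(t)-e^{is\Delta}u(s)\|_{H^{-1}}\lec\eta^{-1}\int_s^t\Gamma\,d\tau+\eta+\|u(s)\|_3+\|u(t)\|_3 .\]
Let $s,t\to\infty$, using \eqref{decay}, and then let $\eta\to0$. This shows that $e^{it\Delta}u(t)$ converges in $H^{-1}$. Since it is bounded in $H^1$, there is $u_+\in H^1$ with
\begin{equation}\label{weak}
e^{it\Delta}u(t)\to u_+\quad\text{strongly in $L^2$ and weakly in $H^1$.}
\end{equation}

\subsection{The Schr\"odinger component in $H^1$}
By \eqref{weak}, it remains to prove
\begin{equation}\label{goal}
\limsup_{t\to\infty}\|\na u(t)\|_2^2\le\|\na u_+\|_2^2 .
\end{equation}
Let $L(t)=-\Delta-n(t)$, so that $u_t=iLu$. Since $n(t)$ is bounded in $L^2(\R^3)$, the Kato--Rellich theorem shows that $L(t)$ is self-adjoint on $H^2$, has form domain $H^1$, and is bounded below uniformly in $t$. For small $\e>0$ put
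\[v=(1+\e^2L)^{-1}u,\qquad P=(1-\e^2\Delta)^{-1}.\]
For fixed $\e$, the function $v\in H^2$ depends continuously on $(u,n)\in L^2\times L^2$. It is the unique solution in $H^2$ of
\begin{equation}\label{res}
v=Pu+\e^2P(nv).
\end{equation}
It obeys the same bounds as $u$.

\begin{lem}\label{reslem}
Uniformly in $t$ and in small $\e$, we have $|v|\lec\omega+\beta$, $\|\na v\|_2\lec1$ and $\|\na v\|_\omega^2\lec\Gamma$.
\end{lem}

\begin{proof}
Write $k_\e=\e^{-3}k(\cdot/\e)$. Then $Pf=G_\e*f$, where $G=e^{-|x|}/(4\pi|x|)$. Let $k$ be $G$, $G^2$ or $|\na G|$. Then $\|k_\e\|_1\lec1$ and $k_\e(x)\lec|x|^{-3}$. For each fixed $p\in[0,3)$, splitting the integral at $|x'|=|x|/2$ gives $\int k_\e(x-x')|x'|^{-p}dx'\lec|x|^{-p}$. Since $\omega\sim\min(r^{-1/2},r^{-6/5})$, it follows that
\begin{equation}\label{A1}
k_\e*W\lec W\qquad\text{for }W=1,\ \omega,\ \omega^2 .
\end{equation}

Let $Bf=\e^2P(nf)$. By Cauchy--Schwarz,
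\[|Bf|\le\e^{1/2}\|n\|_2\big((G^2)_\e*|f|^2\big)^{1/2}.\]
By \eqref{A1}, $B$ has operator norm $O(\e^{1/2})$ for each of the norms $\|f\|_\infty$ and $\|f/(\omega+\beta)\|_\infty$. Also $\|Pu\|_\infty\le\|G_\e\|_{6/5}\|u\|_6\lec\e^{-1/2}$, and $|Pu|\lec\omega+\beta$ by \eqref{ptu} and \eqref{A1}. So $\sum_{l\ge0}B^lPu$ converges in both norms. Its sum is a bounded solution of \eqref{res}, hence lies in $H^2$ and equals $v$. Therefore
\[|v|\lec\omega+\beta,\qquad\|v\|_\infty\lec\e^{-1/2}.\]

Differentiating \eqref{res} now gives
\[|\na v|\lec G_\e*|\na u|+\e^{1/2}|\na G|_\e*|n| .\]
For $W=1$ and $W=\omega$, Cauchy--Schwarz and \eqref{A1} give
\[\int W|k_\e*f|^2dx\lec\int(k_\e*W)|f|^2dx\lec\int W|f|^2dx .\]
Hence $\|\na v\|_2\lec\|\na u\|_2+\|n\|_2$ and $\|\na v\|_\omega\lec\|\na u\|_\omega+\|n\|_\omega$.
\end{proof}

Consider the regularized energy
\[F_\e(t)=\ip{L(1+\e^2L)^{-1}u,u}=\e^{-2}\ip{u-v,u}.\]
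When we differentiate it, the terms containing $u_t=iLu$ cancel, because $L$ is self-adjoint and commutes with its resolvent. Since $\p_t(1+\e^2L)^{-1}=\e^2(1+\e^2L)^{-1}n_t(1+\e^2L)^{-1}$, we get from \eqref{wave}
\begin{equation}\label{id3}
F_\e'=-\int n_t|v|^2dx=\alpha\int\na\phi\cdot\na|v|^2dx .
\end{equation}
By Lemma \ref{reslem}, the right side is $O(\|\na\phi\|_\omega\|\na v\|_\omega+\beta)=O(\Gamma)$, uniformly in $\e$.

By \eqref{res}, $F_\e=\ip{-\Delta Pu,u}-\ip{nv,Pu}$. The last term is at most $\|n\|_2\|v\|_6\|u\|_3$ in modulus, so it tends to $0$ as $t\to\infty$ by \eqref{decay}. The operator $-\Delta P$ is bounded on $L^2$ and commutes with $e^{it\Delta}$. So \eqref{weak} gives
\[\lim_{t\to\infty}F_\e(t)=\ip{-\Delta Pu_+,u_+}\le\|\na u_+\|_2^2 .\]
Integrating \eqref{id3} from $t$ to $\infty$, we find
\[F_\e(t)\le\|\na u_+\|_2^2+C\int_t^\infty\Gamma\,d\tau ,\]
with $C$ independent of $\e$. Now fix $t$ and let $\e\to0$. By the spectral theorem, $F_\e(t)$ tends to the quadratic form of $L(t)$ at $u(t)$, which is $\|\na u\|_2^2-\int n|u|^2dx$. Hence
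\[\|\na u(t)\|_2^2\le\|\na u_+\|_2^2+\|n(t)\|_2\|u(t)\|_4^2+C\int_t^\infty\Gamma\,d\tau .\]
By \eqref{decay} and Proposition \ref{prop}, this proves \eqref{goal} and completes the proof of Theorem \ref{main}. \qed

\end{document}
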